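\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{stmaryrd}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Moduli of Linear Lie Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
La Pastina and Vitagliano proved that the linear deformation cohomology of a VB-algebroid embeds in the deformation cohomology of its total Lie algebroid. We prove a nonlinear version of their theorem: an isomorphism of total algebroids that satisfies a transversality condition induces a canonical isomorphism of VB-algebroids. We deduce that, over a compact base, equivalence of deformations and rigidity pass from the total algebroid to the VB-algebroid, and that the forgetful map of moduli spaces has countable fibers. A non-zero germ of Lie algebroid of rank $r$ over an $n$-manifold underlies at most $2^{n+r-1}$ germs of VB-algebroids. This bound is optimal, the countable fibers can be infinite, and compactness cannot be dropped.
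\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Many Lie algebroids come with a compatible linear structure. This happens for tangent and cotangent prolongations, for semidirect products with a representation, and for linear actions on vector bundles. Such objects are called VB-algebroids \cite{GSM,BCH}. A VB-algebroid $(W\Rightarrow E;A\Rightarrow M)$ can be deformed in two ways. One can deform the total Lie algebroid $W\Rightarrow E$, and this is governed by the differential graded Lie algebra (DGLA) $C^\bullet_{\mathrm{def}}(W)$ of Crainic and Moerdijk \cite{CM}. Or one can require that the bracket stay linear, and this is governed by a sub-DGLA $C^\bullet_{\mathrm{def,lin}}(W)$ \cite{ETV,LV}.

La Pastina and Vitagliano compared the two problems to first order. Adapting an idea of Cabrera and Drummond \cite{CD}, they constructed a cochain map $\lin:C^\bullet_{\mathrm{def}}(W)\to C^\bullet_{\mathrm{def,lin}}(W)$ splitting the inclusion, and obtained an injection
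\begin{equation}\label{eq:LV}
H^\bullet_{\mathrm{def,lin}}(W)\hookrightarrow H^\bullet_{\mathrm{def}}(W)
\end{equation}
\cite[Theorem 1.4.4]{LV}. They later did the same for VB-groupoids \cite{LV2} (see also \cite{LP}). Since $\lin$ is a map of $C^\bullet_{\mathrm{def,lin}}(W)$-modules, a theorem of Campos, Petersen, Robert-Nicoud and Wierstra \cite[Theorem 1.7]{CPRW} extends the injectivity from infinitesimal to formal deformations. Over a compact base, Moser's argument also covers smoothly trivial one-parameter families. Neither argument compares two arbitrary isomorphic brackets, or two non-trivial smooth families. Moreover, $\lin$ does not preserve the Lie bracket, so it cannot be integrated to a morphism of gauge groups.

In this paper we ask to what extent a VB-algebroid is determined by its total algebroid. The literal analogue of (\ref{eq:LV}) would be the injectivity of the forgetful map of moduli spaces. We show that this fails, even along an affine path of brackets over a circle, and we prove the following instead.
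\begin{enumerate}
\item Over any base, an isomorphism of total algebroids that takes the zero section to the graph of a section induces a canonical isomorphism of VB-algebroids. It need only be defined near the zero section. The derivative of this construction at the identity is $\lin$ (Theorem \ref{thm:lin}).
\item Over a compact base, two germs of families of linear deformations are equivalent as soon as they are equivalent as families of Lie algebroids. Rigidity passes from the total algebroid to the VB-algebroid. Every fiber of the forgetful map is countable (Theorems \ref{thm:moduli} and \ref{thm:rigid}).
\item A non-zero smooth germ of Lie algebroid of rank $r$ over an $n$-manifold underlies at most $2^{n+r-1}$ germs of VB-algebroids (Theorem \ref{thm:germs}). For isomorphisms preserving $M$ there is a global bound in terms of the leaves of $A$ (Theorem \ref{thm:global}).
\end{enumerate}
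The bound $2^{n+r-1}$ is attained for all possible $n$ and $r$, and the fibers in (2) can be infinite. Over a non-compact base the fibers can be uncountable, and a non-trivial family of VB-algebroids can be smoothly trivial as a family of Lie algebroids.

Some of these statements have classical relatives. For Lie algebras, the finiteness in (3) follows from the conjugacy of maximal split tori (see e.g.~\cite{HKMT}), or from Richardson's tangent space argument \cite{Ri}. Our use of tori comes from there. Statement (2) is analogous to Palais' theorem on nearby actions of a compact group \cite{Pa}. The proof of (1) is modeled on the Gauss decomposition of a block matrix, and it ends with the rescaling used to prove uniqueness of tubular neighborhoods \cite[Chapter 4]{Hi}.

The general theory is in Section \ref{sec:theory}. Subsection \ref{sec:recall} recalls what we need from \cite{LV}, and Subsections \ref{sec:iso}, \ref{sec:moduli} and \ref{sec:finite} prove (1), (2) and (3) respectively. Section \ref{sec:examples} contains the examples showing sharpness, and a cancellation result for tangent and cotangent algebroids. Two algebraic lemmas are proved in Appendix \ref{app}.

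Manifolds are smooth, Hausdorff, second countable and without boundary. Spaces of maps and of sections carry the weak (compact-open) $C^k$ topologies.

\section{Isomorphisms of VB-algebroids}\label{sec:theory}

\subsection{Linear cochains and the linearization map}\label{sec:recall}

Let $(W\to E;A\to M)$ be a double vector bundle (DVB) with core $C$. We write $q_W:W\to A$ and $q:E\to M$ for the projections, and $\tilde 0:A\to W$ for the zero section. We regard $M$ as a submanifold of $E$. For $U\subset E$ open, $W|_U$ is the restriction of $W\to E$ to $U$. The homotheties of $W\to A$ are denoted $h_\lambda$. For $\lambda>0$ they are automorphisms of the vector bundle $W\to E$.

Let $\Omega_W$ be the algebra of forms of $W\to E$, that is, of functions on the graded manifold $W[1]_E$. Multiderivations $c$ of $W\to E$ correspond bijectively to graded derivations $\delta_c$ of $\Omega_W$ \cite{CM}, and
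\begin{equation}\label{eq:natural}
\delta_{\Phi^*c}\circ\Phi^*=\Phi^*\circ\delta_c
\end{equation}
for every vector bundle isomorphism $\Phi$. A form or a multiderivation has \emph{weight} $k$ if $h_\lambda^*$ multiplies it by $\lambda^k$ for all $\lambda>0$. Multiderivations of weight $0$ are called \emph{linear}. A \emph{VB-algebroid structure} on the DVB is a Lie algebroid structure on $W\to E$ whose bracket is linear \cite[Proposition 1.3.3]{LV}. In this case $A$ is a Lie algebroid, and $q_W$ and $\tilde 0$ are Lie algebroid morphisms.

Choose coordinates $x$ on $M$, and linear fiber coordinates $y,\xi,\eta$ on $E,A,C$. After a local splitting of the DVB, put
\[
z=(x,\xi),\qquad v=(y,\eta),\qquad\text{so that}\qquad h_\lambda(z,v)=(z,\lambda v).
\]
We use $(z,v)$ both as ordinary coordinates on $W$ and as graded coordinates on $W[1]_E$. Forms of weight $0$ are pull-backs along $q_W$, and forms of weight $1$ are those that are linear in $v$. If $\delta_c=X^z(z,v)\partial_z+X^v(z,v)\partial_v$, then
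\begin{equation}\label{eq:scale}
\delta_{h_\lambda^*c}=X^z(z,\lambda v)\partial_z+\lambda^{-1}X^v(z,\lambda v)\partial_v .
\end{equation}
Hence the limits
\[
c_\core=\lim_{\lambda\to0}\lambda\, h_\lambda^*c,\qquad
c_\lin=\lim_{\lambda\to0}\big(h_\lambda^*c-\lambda^{-1}c_\core\big)
\]
exist in the $C^\infty$ topology. The map $c\mapsto c_\lin$ is the \emph{linearization map} of \cite{LV}. Both limits are defined on the whole of $W$ as soon as $c$ is defined over a neighborhood of $M$ in $E$. By (\ref{eq:scale}),
\begin{equation}\label{eq:tangent}
c_\core=0\quad\Longleftrightarrow\quad \delta_c\text{ preserves the ideal }\ker\tilde 0^* .
\end{equation}

Let $\MC$ be the space of Lie algebroid structures on $W\to E$, with the $C^\infty$ topology, and let $\MC_\lin\subset\MC$ consist of the linear ones. Two elements of $\MC$ are \emph{isomorphic} if they are related by an automorphism of $W\to E$. They are \emph{equivalent} if this automorphism can be joined to the identity by a smooth path of automorphisms. Two elements of $\MC_\lin$ are \emph{linearly equivalent} if the path can be chosen to consist of DVB automorphisms. The \emph{forgetful map} is
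\begin{equation}\label{eq:forget}
\MC_\lin/\text{linear equivalence}\longrightarrow\MC/\text{isomorphism}.
\end{equation}
We use the finest relation on the left and the coarsest on the right. So an upper bound on the fibers of (\ref{eq:forget}) holds for the other natural choices too.

\subsection{Linearization of isomorphisms}\label{sec:iso}

Let $(W'\to E';A'\to M')$ be a second DVB, and let $U\subset E$ be an open neighborhood of $M$. By an \emph{embedding} $\Phi:W|_U\to W'$ we mean a vector bundle isomorphism from $W|_U$ onto the restriction of $W'\to E'$ to an open subset of $E'$. We assume no compatibility with the bundles $W\to A$ and $W'\to A'$. In particular, $M$ need not be mapped to $M'$.

\begin{definition}
The \emph{base part} of an embedding $\Phi$ is the vector bundle map
\[
\Phi_A:=q_{W'}\circ\Phi\circ\tilde 0:A\to A' .
\]
We say that $\Phi$ is \emph{transverse} if $\Phi_A$ is an isomorphism.
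\end{definition}

Equivalently, $\Phi(\tilde 0(A))$ is the graph of a smooth section of $W'\to A'$.

\begin{theorem}[Linearization of isomorphisms]\label{thm:lin}
A transverse embedding $\Phi:W|_U\to W'$ determines a canonical DVB isomorphism $\Phi_\lin:W\to W'$ covering $\Phi_A$, with the following properties.
\begin{enumerate}
\item If $\Phi(z,v)=(F(z,v),G(z,v))$ in coordinates, then
\begin{equation}\label{eq:schur}
\Phi_\lin(z,v)=\Big(F(z,0),\ \big(G_v-G_zF_z^{-1}F_v\big)\big|_{(z,0)}\,v\Big),
\end{equation}
where subscripts denote Jacobian matrices. In particular, $\Phi_\lin=\Phi$ when $\Phi$ is a DVB isomorphism.
\item If $c'$ is a linear multiderivation of $W'$, of any degree, and $(\Phi^*c')_\core=0$, then
\[
\Phi_\lin^*c'=(\Phi^*c')_\lin .
\]
\item If $W,W'$ are VB-algebroids and $\Phi$ is a Lie algebroid morphism, then $\Phi_\lin$ is an isomorphism of VB-algebroids. If moreover $U=E$ and $\Phi$ is onto, then $\Phi$ and $\Phi_\lin$ are joined by a smooth path of Lie algebroid isomorphisms.
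\end{enumerate}
\end{theorem}

\begin{proof}
The map $s:=\Phi\circ\tilde 0\circ\Phi_A^{-1}$ is a section of $W'\to A'$. It is also a vector bundle map from $A'\to M'$ to $W'\to E'$. Therefore the translations
\[
\tau_t(w):=w+_{A'}t\cdot_{A'}s(q_{W'}(w)),\qquad t\in\R,
\]
are automorphisms of the vector bundle $W'\to E'$. Put $\Psi:=\tau_{-1}\circ\Phi$. This is an embedding, and $\Psi\circ\tilde 0=\tilde 0\circ\Phi_A$. For $\lambda>0$ define an embedding of $h_\lambda^{-1}(W|_U)$ by
\[
\Psi_\lambda:=h_{1/\lambda}\circ\Psi\circ h_\lambda .
\]
Its domain contains any given compact subset of $W$ when $\lambda$ is small.

In coordinates, $\Psi=(F,H)$ with $H=G-s(F)$, and $H(z,0)=0$. So
\[
\Psi_\lambda(z,v)=\Big(F(z,\lambda v),\ \int_0^1H_v(z,t\lambda v)\,v\,dt\Big),
\]
which extends smoothly to $\lambda=0$. We set $\Phi_\lin:=\Psi_0$. Differentiating $s(F(z,0))=G(z,0)$, we see that the Jacobian of $s$ is $G_zF_z^{-1}$. This gives (\ref{eq:schur}). The Jacobian of $\Psi$ at $(z,0)$ is invertible and block triangular, so $H_v(z,0)$ is invertible. Hence $\Phi_\lin$ is an isomorphism from $W\to A$ to $W'\to A'$ covering $\Phi_A$. As a limit of the $\Psi_\lambda$, it is also a vector bundle map from $W\to E$ to $W'\to E'$. So it is a DVB isomorphism, and (1) holds.

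For (2), put $c=\Phi^*c'$ and $X'=\delta_{c'}$. The main point is that $c'$ is invariant under the translations:
\begin{equation}\label{eq:transl}
\tau_t^*c'=c'\quad\text{for all }t.
\end{equation}
We have $s^*=(\Phi_A^{-1})^*\circ\tilde 0^*\circ\Phi^*$. So (\ref{eq:natural}), (\ref{eq:tangent}) and the hypothesis $c_\core=0$ show that $X'$ preserves $\ker s^*$. For $\omega\in\Omega_{W'}$ write $\overline\omega:=q_{W'}^*s^*\omega$. Then $\overline\omega=\omega$ if $\omega$ has weight $0$. Let $\ell$ be a form of weight $1$. Since $\ell-\overline\ell\in\ker s^*$, we have $X'\ell-X'\overline\ell\in\ker s^*$. Since $c'$ is linear, $X'\ell$ has weight $1$ and $X'\overline\ell$ has weight $0$. It follows that $\overline{X'\ell}=X'\overline\ell$. Now $\tau_t^*\ell=\ell+t\overline\ell$, and so
\[
X'\tau_t^*\ell=X'\ell+t\,\overline{X'\ell}=\tau_t^*X'\ell .
\]
On forms of weight $0$ the map $\tau_t^*$ is the identity, so it commutes with $X'$ there too. A derivation of $\Omega_{W'}$ is determined by its values on forms of weight $0$ and $1$. This proves (\ref{eq:transl}).

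From (\ref{eq:transl}) we get $\Psi^*c'=c$. As $c'$ is linear, $\Psi_\lambda^*c'=h_\lambda^*c$, that is,
\[
\delta_{h_\lambda^*c}(\Psi_\lambda^*\omega)=\Psi_\lambda^*(X'\omega),\qquad\omega\in\Omega_{W'}.
\]
When $\lambda\to0$, we have $\Psi_\lambda\to\Phi_\lin$ and $h_\lambda^*c\to c_\lin$, with all derivatives, uniformly on compact sets. Passing to the limit gives (2).

For (3), let $b,b'$ be the brackets of $W,W'$. Then $\Phi^*b'=b|_U$ has zero core part, and its linearization is $b$. So $\Phi_\lin^*b'=b$ by (2). If $\Phi:W\to W'$ is bijective, the required path is $\tau_t\circ\Psi_t$, $t\in[0,1]$.
\end{proof}

\begin{remark}
Let $\Phi_t$ be a smooth path of transverse automorphisms with $\Phi_0=\id$, and let the derivation $\Delta$ be its generator at $t=0$. The term $G_zF_z^{-1}F_v$ in (\ref{eq:schur}) is $O(t^2)$. Hence the generator of $(\Phi_t)_\lin$ at $t=0$ is $\Delta_\lin$. In this sense $\Phi\mapsto\Phi_\lin$ integrates the linearization map.
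\end{remark}

\begin{remark}
The construction also gives a nonlinear version of the linearization theorem of \cite{LV2}. Let $\Phi$ be a Lie groupoid isomorphism between two VB-groupoids, with invertible base part. The structure maps of a VB-groupoid as a vector bundle are groupoid morphisms. Hence so are $s$, $\tau_t$, $\Psi_\lambda$ and, by continuity, $\Psi_0$. Thus $\Psi_0$ is an isomorphism of VB-groupoids.
\end{remark}

\subsection{From equivalence to linear equivalence}\label{sec:moduli}

In this subsection $(W\to E;A\to M)$ is a DVB with $M$ \emph{compact}, and $U\subset E$ is an open neighborhood of $M$.

\begin{lemma}\label{lem:near}
The inclusion $W|_U\to W$ has a $C^1$-neighborhood $\mathcal N_U$ in the space of embeddings with the following property. Every $\Phi\in\mathcal N_U$ is transverse, and $\Phi_\lin$ is joined to the identity by a smooth path of DVB automorphisms. Consequently, if $b,b'\in\MC_\lin$ and $\Phi^*b'=b|_U$ for some $\Phi\in\mathcal N_U$, then $b$ and $b'$ are linearly equivalent.
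\end{lemma}

\begin{proof}
Let $\Phi$ be $C^1$-close to the inclusion. Then $\Phi_A$ is fiber-wise invertible and covers a map $f:M\to M$ which is $C^1$-close to the identity. As $M$ is compact, $f$ is a diffeomorphism, so $\Phi$ is transverse.

Fix a splitting $W\cong A\times_ME\times_MC$ (see \cite{GSM}). Like every DVB automorphism, $\Phi_\lin$ has the form
\[
(\alpha,e,\chi)\mapsto\big(\theta_A\alpha,\ \theta_Ee,\ \theta_C\chi+\kappa(\alpha,e)\big),
\]
where $\theta_A,\theta_E,\theta_C$ are automorphisms covering $f$, and $\kappa$ is bilinear. Scaling $\kappa$ to zero joins $\Phi_\lin$ to $\theta=(\theta_A,\theta_E,\theta_C)$. By (\ref{eq:schur}), $\theta$ depends continuously on the $1$-jet of $\Phi$ along $M$, so it is $C^0$-close to the identity.

Fix a metric on $M$ and connections in $A,E,C$. The maps $f_t(x)=\exp_x(t\exp_x^{-1}f(x))$, $t\in[0,1]$, are $C^1$-close to the identity, hence diffeomorphisms. Parallel transport lifts them to DVB automorphisms $\Pi_t$. The path $\Pi_t^{-1}\theta$ joins $\theta$ to a triple of automorphisms that cover $\id_M$ and are uniformly close to the identity. A straight segment joins this triple to the identity. The last assertion follows from Theorem \ref{thm:lin}.
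\end{proof}

Notice that $\mathcal N_U$ does not depend on the brackets.

\begin{theorem}\label{thm:moduli}
Let $M$ be compact.
\begin{enumerate}
\item Let $b_t,b'_t\in\MC_\lin$ be families parametrized by a manifold $T$. Let $\Phi_t:W|_U\to W$ be a smooth family of embeddings such that $\Phi_t^*b'_t=b_t|_U$ and $\Phi_{t_0}$ is the inclusion. Then, for $t$ near $t_0$, there is a smooth family of DVB automorphisms $\Theta_t$ such that $\Theta_t^*b'_t=b_t$ and $\Theta_{t_0}=\id$.
\item Let $b\in\MC$, and let $\Phi_t$ be a $C^1$-continuous family of automorphisms of $W\to E$, parametrized by a connected topological space. If all the $\Phi_t^*b$ are linear, then they are all linearly equivalent.
\item Every fiber of the forgetful map (\ref{eq:forget}) is at most countable.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), we have $\Phi_t\in\mathcal N_U$ for $t$ near $t_0$. Take $\Theta_t=(\Phi_t)_\lin$. It is smooth in $t$ by (\ref{eq:schur}).

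For (2) and (3), fix $b\in\MC$. Let $\mathcal A$ be the set of automorphisms $\Phi$ of $W\to E$ such that $\Phi^*b$ is linear, with the $C^1$ topology. Let $\Phi_0\in\mathcal A$. For $\Phi\in\mathcal A$ near $\Phi_0$, the automorphism $\Phi_0^{-1}\circ\Phi$ lies in $\mathcal N_E$, and it pulls $\Phi_0^*b$ back to $\Phi^*b$. By Lemma \ref{lem:near}, the linear equivalence class of $\Phi^*b$ is therefore a locally constant function on $\mathcal A$. This gives (2). The space $\mathcal A$ is second countable, being a subspace of $C^1(W,W)$. So this function takes countably many values. Its values form the fiber of (\ref{eq:forget}) over the class of $b$.
\end{proof}

We now turn to rigidity. We call $b\in\MC_\lin$ \emph{linearly rigid} if its linear equivalence class is a neighborhood of $b$ in $\MC_\lin$. For the total algebroid there are two natural notions. We call $b$ \emph{rigid} if its isomorphism class is open in $\MC$. Here nothing is assumed on the size of the isomorphisms. Since $E$ is usually not compact, one also considers a semi-local notion. We call $b$ \emph{rigid around $M$} if there is a $U$ with the following property: for every $C^1$-neighborhood $\mathcal N$ of the inclusion $W|_U\to W$, every $b'\in\MC$ close enough to $b$ satisfies $\Phi^*b'=b|_U$ for some embedding $\Phi\in\mathcal N$.

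\begin{theorem}\label{thm:rigid}
Let $M$ be compact, let $b\in\MC_\lin$, and let $\mathcal O\subset\MC$ be its isomorphism class.
\begin{enumerate}
\item If $\mathcal O$ is non-meager in itself, for instance if it is locally closed, then every linear equivalence class in $\mathcal O\cap\MC_\lin$ is open in $\mathcal O\cap\MC_\lin$.
\item If $b$ is rigid, or rigid around $M$, then $b$ is linearly rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Effros' theorem \cite{Ef,vM}: if a Polish group acts continuously and transitively on a separable metrizable space which is non-meager in itself, then the orbit maps are open.

The automorphisms of $W\to E$ form a closed subgroup of $\operatorname{Diff}(W)$, hence a Polish group in the $C^\infty$ topology. This group acts continuously on $\MC$. The space $\MC$ is closed in a separable Fr\'echet space, so its locally closed subsets are Polish. Let $b_1\in\mathcal O\cap\MC_\lin$. By Effros' theorem, the brackets $\Phi^*b_1$, with $\Phi$ an automorphism in $\mathcal N_E$, fill a neighborhood of $b_1$ in $\mathcal O$. By Lemma \ref{lem:near}, the linear ones among them are linearly equivalent to $b_1$. This proves (1), and also (2) when $b$ is rigid. If $b$ is rigid around $M$, take $\mathcal N=\mathcal N_U$ and apply Lemma \ref{lem:near}.
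\end{proof}

\subsection{Finiteness theorems}\label{sec:finite}

We now drop compactness. Theorem \ref{thm:lin} says that if two VB-algebroids are not isomorphic, then \emph{every} isomorphism of their total algebroids fails to be transverse. When transversality can be tested at finitely many points, this bounds the number of VB-algebroids.

Let $(W\Rightarrow E;A\Rightarrow M)$ be a VB-algebroid. Let $\rho:A\to TM$ be the anchor of $A$, and let $\partial:C\to E$ be the core-anchor. For $x\in M\subset E$, write $W_x$ for the fiber of $W\to E$. The homotheties give decompositions
\begin{equation}\label{eq:dec}
T_xE=T_xM\oplus E_x,\qquad W_x=A_x\oplus C_x,
\end{equation}
in which the anchor $\rho_W$ at $x$ is $\rho_x\oplus\partial_x$.

\subsubsection{Germs}

Two VB-algebroids $W,W'$ have \emph{isomorphic germs} at $x\in M$, $x'\in M'$ if their restrictions over some neighborhoods of $x$ in $M$ and of $x'$ in $M'$ are isomorphic, by an isomorphism taking $x$ to $x'$.

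Let $B\Rightarrow N$ be a Lie algebroid and let $p\in N$. A \emph{VB-model} of $(B,p)$ is a VB-algebroid $W$ with a point $x\in M$, and an isomorphism from the germ of the Lie algebroid $W\Rightarrow E$ at $x$ to the germ of $B$ at $p$. Two VB-models are \emph{isomorphic} if the VB-algebroids have isomorphic germs. The \emph{type} of a model is $(m,a)=(\dim M,\rk A)$.

If the anchor and the bracket of $B$ vanish near $p$, we say that the germ is \emph{zero}. In this case there is exactly one model of each type, up to isomorphism.

\begin{theorem}\label{thm:germs}
Let $\dim N=n$ and $\rk B=r$. Up to isomorphism,
\begin{enumerate}
\item $(B,p)$ has at most $\binom nm\binom ra$ VB-models of type $(m,a)$;
\item if the germ of $B$ at $p$ is not zero, it has at most $2^{n+r-1}$ VB-models in total.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V=T_pN\oplus B_p$. Through (\ref{eq:dec}), a VB-model determines a projection $P$ of $V$, with kernel $T_xM\oplus A_x$ and image $E_x\oplus C_x$. It preserves $T_pN$ and $B_p$. Let $\mathcal P$ be the set of all projections obtained in this way. An automorphism $\gamma$ of the germ $(B,p)$ induces a linear automorphism $g$ of $V$, its \emph{linear part}. Composing the identification of a model with $\gamma$ replaces $P$ by $gPg^{-1}$.

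We first prove the following claim.
\begin{itemize}
\item[$(*)$] Let $W,W'$ be models with projections $P,P'$, and let $g$ be the linear part of an automorphism $\gamma$. If $(1-P')g:\ker P\to\ker P'$ is invertible, then the models are isomorphic.
\end{itemize}
Indeed, $\gamma$ induces a Lie algebroid isomorphism $\Phi$ between the germs of $W$ and $W'$. The map in $(*)$ is the differential of $\Phi_A$ at the origin of $A_x$. So $\Phi_A$ restricts to an isomorphism $A|_O\to A'|_{O'}$, for some open neighborhoods $O\ni x$ and $O'\ni x'$. Let $\phi$ be the base map of $\Phi$, and let $U$ be the set of points $e$ in its domain with $q(e)\in O$ and $q'(\phi(e))\in O'$. Over $U$, the map $\Phi$ is a transverse embedding between the VB-algebroids restricted over $O$ and $O'$. Theorem \ref{thm:lin} now gives $(*)$.

Take pairwise non-isomorphic models of type $(m,a)$, with projections $P_i$. By $(*)$ with $g=1$, we have $\ker P_i\cap\im P_j\ne0$ for $i\ne j$. This intersection is the sum of its parts in $T_pN$ and in $B_p$. So (1) follows from Lemma \ref{lem:pairs}, with $V_1=T_pN$ and $V_2=B_p$.

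For (2), suppose that there are more than $2^{n+r-1}$ pairwise non-isomorphic models. The homothety $h_{e^t}$ of a model gives an automorphism of $(B,p)$ with linear part $\exp(tP)$. So the group generated by the $\exp(tP)$, $P\in\mathcal P$, consists of linear parts of automorphisms, and it normalizes $\mathcal P$. By $(*)$ and Lemma \ref{lem:torus}, there are finitely many $P_i\in\mathcal P$ and $\kappa_i\in\R$ such that
\[
\sum_i\kappa_iP_i=\id_{T_pN}\oplus\,2\id_{B_p}.
\]
Let $Y_i$ be the generator of the homotheties of a model with projection $P_i$, seen as a linear vector field on the bundle $B$ near $p$. Put $Y=\sum_i\kappa_iY_i$. Infinitesimal automorphisms of a Lie algebroid form a vector space, so the local flow of $Y$ preserves the anchor and the bracket. In coordinates $u$ centered at $p$, and linear fiber coordinates $\beta$,
\[
Y=\big(u+O(|u|^2)\big)\partial_u+\big((2+O(|u|))\beta\big)\partial_\beta .
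\]
Let $F_t$ be the flow of $-Y$, and let $f_t$ be its base flow. A small ball around $p$ is mapped into itself by $f_t$ for all $t\ge0$. If the ball is small enough, Gr\"onwall's inequality gives the following bounds on it:
\[
\|(df_t)^{-1}\|\le e^{5t/4},\qquad\|F_t\|\le e^{-7t/4},\qquad\|F_t^{-1}\|\le e^{9t/4}.
\]
Here $F_t$ is regarded as a linear map $B_u\to B_{f_t(u)}$. The anchor satisfies $\rho_B=(df_t)^{-1}\circ\rho_B\circ F_t=O(e^{-t/2})$, so it vanishes on the ball. Then the bracket is a tensor there, and $[-,-]=F_t^{-1}[F_t-,F_t-]=O(e^{-5t/4})$. So the germ is zero.
\end{proof}

\subsubsection{A global bound}

Let $(W\Rightarrow E;A\Rightarrow M)$ be any VB-algebroid, and put
\[
\Sigma=\{x\in M:\ \ker\rho_x\ne0\text{ and }\ker\partial_x\ne0\}.
\]
A subset of $M$ is \emph{saturated} if it is a union of leaves of $A$. We consider the VB-algebroids $W'$ satisfying the following condition.
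\begin{itemize}
\item[$(**)$] $\rk A'=\rk A$, and there is a Lie algebroid isomorphism, between the restrictions of $W'$ and $W$ to neighborhoods of $M'$ and $M$, that maps $M'$ onto $M$.
\end{itemize}
The isomorphism need not map $A'$ to $A$, nor $C'$ to $C$. The requirement on $M'$ is automatic when $E$ and $E'$ have rank zero, i.e.~for semidirect products with representations.

\begin{theorem}\label{thm:global}
Suppose that every non-empty closed saturated subset of $M$ contained in $\Sigma$ contains one of the points $x_1,\dots,x_k$. Then the VB-algebroids satisfying $(**)$ fall into at most
\[
\prod_{l=1}^k\binom{\dim\ker\rho_{x_l}+\dim\ker\partial_{x_l}}{\dim\ker\rho_{x_l}}
\]
isomorphism classes. In particular, if $\Sigma=\emptyset$ they are all isomorphic to $W$.
\end{theorem}

If $A$ is transitive and $M$ is connected, one point is enough. If $M$ is compact, it is enough to take one point in each minimal non-empty closed saturated subset of $\Sigma$, provided there are finitely many.

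\begin{proof}
Let $W_i$ be pairwise non-isomorphic VB-algebroids satisfying $(**)$. Identify each of them with $W$ near $M$, as a Lie algebroid. By (\ref{eq:dec}), for $x\in M$ we have
\[
\im\rho_{i,x}=\rho_W(W_x)\cap T_xM,\qquad\ker\rho_{W,x}=\ker\rho_{i,x}\oplus\ker\partial_{i,x}.
\]
So $A_i$ has the same leaves as $A$. As the ranks agree, $\dim\ker\rho_{i,x}=\dim\ker\rho_x$, and hence $\dim\ker\partial_{i,x}=\dim\ker\partial_x$.

For $i\ne j$, the identifications give a Lie algebroid embedding of $W_i$, restricted to a neighborhood of $M$, into $W_j$. Its base part $\phi:A_i\to A_j$ is the projection along $C_j$. It is a Lie algebroid morphism over $\id_M$, with kernel $A_{i,x}\cap C_{j,x}$ at $x$. The anchor maps this kernel into $T_xM\cap E_{j,x}=0$. Therefore
\[
\ker\phi_x=\ker\rho_{i,x}\cap\ker\partial_{j,x}.
\]
The set $Z=\{x:\ker\phi_x\ne0\}$ is closed and contained in $\Sigma$. It is non-empty by Theorem \ref{thm:lin}.

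It is also saturated. Indeed, for a compactly supported $\alpha\in\Gamma(A_i)$, the map $\phi$ intertwines the derivations $[\alpha,-]$ and $[\phi\alpha,-]$, hence their flows. So the rank of $\phi$ is constant along the flow of $\rho_i(\alpha)$. Any two points of a leaf are joined by finitely many such flows.

Thus $Z$ contains some $x_l$. The bound follows from Lemma \ref{lem:pairs}, with $V_l=\ker\rho_{W,x_l}$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

Subsections \ref{sec:diag}, \ref{sec:bundles} and \ref{sec:type1} show the limits of the results above. Subsection \ref{sec:tan} contains an application to plain Lie algebroids.

\subsection{Diagonal actions}\label{sec:diag}

Non-zero germs can only exist when $r\ge1$ and $n+r\ge2$. Fix such $n,r$, and distinct positive numbers $\mu_1,\dots,\mu_{n+r-1}$. Let $\mathfrak b$ be the Lie algebra with basis $e_0,\dots,e_{r-1}$ whose only non-zero brackets are $[e_0,e_j]=\mu_{n+j}e_j$, $j\ge1$. It acts on $\R^n$ by
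\[
e_0\mapsto-\sum_{i=1}^n\mu_iu^i\partial_{u^i},\qquad e_j\mapsto0\quad(j\ge1).
\]
Let $B=\mathfrak b\ltimes\R^n$ be the action algebroid.

\begin{proposition}
The germ $(B,0)$ has exactly $2^{n+r-1}$ VB-models up to isomorphism. So the bound in Theorem \ref{thm:germs}(2) is optimal for all $n,r$.
\end{proposition}

\begin{proof}
Identify the total space of $B$ with $V=\R^n\oplus\mathfrak b$. Let $V_+=\R^n\oplus\langle e_1,\dots,e_{r-1}\rangle$, with its basis indexed by $1,\dots,n+r-1$. For a set $S$ of indices, let $V_S\subset V_+$ be the corresponding coordinate subspace. Multiplying the coordinates indexed by $S$ by $\lambda>0$ is an automorphism of $B$. These maps are the homotheties of a VB-algebroid structure on $B$, whose projection $P$ has image $V_S$.

An isomorphism between the models for $S$ and $S'$ is an automorphism of $(B,0)$ whose linear part $g$ maps $V_S$ onto $V_{S'}$. The isotropy algebra $\mathfrak b$ acts on $V$ by the linear isotropy and the adjoint representations, and $g$ intertwines the actions of $e_0$ and $ge_0$. Write $ge_0=\kappa e_0+\sum_{j\ge1}\kappa_je_j$. This element acts on $V_+$ as $\kappa\operatorname{diag}(\mu_i)$, and on $V/V_+$ as zero. Comparing traces gives $\kappa=1$. Comparing eigenvalues on $V_S$ and $V_{S'}$ then gives $S=S'$. By Theorem \ref{thm:germs} there are no other models.
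\end{proof}

\begin{remark}
This germ has $\binom nm\binom{r-1}{a-1}=\frac ar\binom nm\binom ra$ models of type $(m,a)$. So, for $a\ge1$, the bound in Theorem \ref{thm:germs}(1) is optimal up to the factor $r/a$. We do not determine the best bound for each separate type.
\end{remark}

\subsection{Bundles of Lie algebras}\label{sec:bundles}

Let $E$ have rank zero, and let $W=A\oplus C$, where $A$ is trivial with frame $e_0,e_1,e_2$ and $C$ is trivial with frame $e_3$. For $f,g\in C^\infty(M)$, let $b(f,g)\in\MC_\lin$ be the structure with zero anchor and with non-zero brackets
\[
[e_0,e_1]=fe_1,\qquad[e_0,e_2]=2fe_2,\qquad[e_0,e_3]=ge_3 .
\]
The linear map $\gamma:(e_0,e_1,e_2,e_3)\mapsto(\frac12e_0,e_2,e_3,e_1)$ has positive determinant, and
\begin{equation}\label{eq:gamma}
\gamma^*b(f,4f)=b(f,\tfrac12f).
\end{equation}
At a point where $fg\ne0$, the derived algebra of the fiber is $\langle e_1,e_2,e_3\rangle$. Any element outside it acts on it with eigenvalues proportional to $f,2f,g$. Call such a point \emph{special} if the eigenvalue on the core is strictly the smallest in absolute value. Isomorphisms of VB-algebroids preserve special points.

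\begin{proposition}\label{prop:circle}
On this DVB the following hold.
\begin{enumerate}
\item For $M=S^1$, there are infinitely many pairwise non-isomorphic VB-algebroid structures with the same base algebroid and equivalent total algebroids. For $M=\R$ there are uncountably many.
\item For $M=S^1$, there is an affine path $b_t=b_0+tc$ in $\MC_\lin$, $t\in[0,1]$, such that every $b_t$ is equivalent to $b_0$ as a Lie algebroid, but no $b_t$ with $t>0$ is isomorphic to $b_0$ as a VB-algebroid.
\end{enumerate}
\end{proposition}

\begin{proof}
View $S^1$ as the projective line $\R\cup\{\infty\}$. Let $\beta\ge0$ be a smooth function on $\R$ which is positive exactly on $(0,\frac12)$. For $k\ge0$ put $f_k(u)=e^{-k}\beta(u-k)$ and $J_k=(k,k+\frac12)$. The function $f=\sum_{k\ge1}f_k$ is a Schwartz function, so it is smooth on $S^1$. For $S\subset\{1,2,\dots\}$, finite if $M=S^1$, put
\[
b_S=b\Big(f,\ 4\sum_{k\ge1,\,k\notin S}f_k+\frac12\sum_{k\in S}f_k\Big).
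\]
Choose a smooth path $\gamma_t$ in $GL_4(\R)$ from the identity to $\gamma$. Choose a smooth $\chi:M\to[0,1]$ equal to $1$ on $J_k$ for $k\in S$, and to $0$ on the other $J_k$. By (\ref{eq:gamma}), the automorphisms $\gamma_{t\chi}$ give an equivalence between $b_\emptyset$ and $b_S$.

The set of special points of $b_S$ is $\bigcup_{k\in S}J_k$. So the cardinality of $S$ is an invariant of the VB-algebroid. If $M=\R$, an isomorphism preserves $\{f\ne0\}=\bigcup_{k\ge1}J_k$, hence each of these intervals. So $S$ itself is an invariant. This proves (1).

For (2), take $b_t=b(f+tf_0,\,4f+\frac t2f_0)$. It has special points if and only if $t>0$. Let $t>0$. Using $\gamma$ over $J_0$ as before, and then rescaling $e_0$ over $J_0$, we see that $b_t$ is equivalent to $b(f+f_0,4(f+f_0))$. Finally, $(f+f_0)(u)=e\cdot f(u+1)$. The translation $u\mapsto u+1$ is a diffeomorphism of the projective line isotopic to the identity. Together with a constant rescaling of $e_0$, it gives an equivalence with $b_0$.
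\end{proof}

So ``countable'' cannot be improved to ``finite'' in Theorem \ref{thm:moduli}(3), and compactness is needed there. Part (2) shows that the forgetful map is not locally injective. It also shows that neither the continuity of $\Phi_t$ in Theorem \ref{thm:moduli}(2) nor the hypothesis on $\mathcal O$ in Theorem \ref{thm:rigid}(1) can be omitted.

\begin{remark}
Theorem \ref{thm:moduli}(1) does not extend to all $t$, even when $M$ is a point. Let $\chi(t)$ be smooth and vanish exactly for $t\le1$. Choose $\gamma_t$ as above, extended smoothly by $\gamma_t=\gamma$ for $t\ge1$. Then $\gamma_t$ relates the families $\chi(t)b(1,4)$ and $\chi(t)b(1,\frac12)$ for all $t$. They are not isomorphic as VB-algebroids for $t>1$.
\end{remark}

\subsection{Tangent and cotangent VB-algebroids}\label{sec:tan}

A Lie algebroid $A\Rightarrow M$ is the base of the VB-algebroids $TA\Rightarrow TM$, $T^*A\Rightarrow A^*$ and $A\times T\R^k\Rightarrow M\times\R^k$. Their underlying DVBs do not depend on the bracket of $A$. Call two smooth one-parameter families of Lie algebroid structures \emph{equivalent near $0$} if, for small $t$, they are related by a smooth family of vector bundle automorphisms starting at the identity.

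\begin{proposition}\label{prop:cancel}
Let $A_t,A'_t$ be smooth families of Lie algebroid structures on a vector bundle over a compact manifold. If one of the pairs of families
\[
(TA_t,\,TA'_t),\qquad(T^*A_t,\,T^*A'_t),\qquad(A_t\times T\R^k,\,A'_t\times T\R^k)
\]
is equivalent near $0$, then so is $(A_t,A'_t)$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:moduli}(1), and take the base parts of the $\Theta_t$.
\end{proof}

\subsection{Type 1 VB-algebroids over a non-compact base}\label{sec:type1}

The VB-algebroid $A\times T\R^k$ is of type $1$ in the sense of \cite{GSM}: its core-anchor is invertible. We use it to show that Theorem \ref{thm:moduli}(1)--(2) and Proposition \ref{prop:cancel} fail without compactness. Palais and Richardson \cite{PR} used contractible manifolds in a similar way for compact group actions. We need three known results.
\begin{itemize}
\item There is a contractible open set $L\subset\R^3$ not homeomorphic to $\R^3$ (Whitehead \cite{Wh}).
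\item A product of two contractible manifolds of positive dimension, of total dimension $d\ge5$, is diffeomorphic to $\R^d$ (Stallings \cite{St}).
\item A surjective submersion whose fibers are all diffeomorphic to $\R^d$ is a locally trivial smooth fiber bundle (Meigniez \cite[Corollary 31]{Me}). In particular, it is trivial if the base is a Euclidean space.
\end{itemize}

\begin{proposition}
On a DVB over $M=\R^5$ there are a smooth family $b_t$, $t\in\R$, of type $1$ VB-algebroid structures, and a smooth family $\Phi_t$ of automorphisms of $W\to E$, with $\Phi_0=\id$ and $\Phi_t^*b_t=b_0$, such that no $b_t$ with $t\ne0$ is isomorphic to $b_0$ as a VB-algebroid.
\end{proposition}

\begin{proof}
Consider the open set
\[
X=\{(p,u_1,u_2,t)\in\R^3\times\R^2\times\R:\ p\in L\text{ or }tu_1\ne1\}.
\]
Its slice at time $t$ is $N_t\times\R$, with $N_t=\{(p,u_1):p\in L\text{ or }tu_1\ne1\}$. We have $N_0=\R^4$. For $t\ne0$, the manifold $N_t$ is the union of $L\times\R$ and two disjoint open half-spaces. These three open sets are contractible, and each half-space meets $L\times\R$ in a contractible set. So $N_t$ is contractible. By Stallings' theorem every slice is diffeomorphic to $M=\R^5$. By Meigniez' theorem we may identify $X$ with $M\times\R$, preserving $t$.

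The functions $(u_1,u_2)$ become a smooth family of submersions $\pi_t:M\to\R^2$. The coordinate vector fields in the $p$-directions trivialize the bundles $A_t=\ker d\pi_t$. So the $A_t$ form a smooth family of Lie algebroid structures on $M\times\R^3$. Let $b_t$ be the bracket of
\[
W_t=A_t\times T\R^2\Rightarrow E=M\times\R^2 .
\]
All leaves of $A_0$ are diffeomorphic to $\R^3$. For $t\ne0$, some leaves of $A_t$ are diffeomorphic to $L$. So the VB-algebroids $W_t$ and $W_0$ are not isomorphic.

The anchor identifies $W_t$ with the vertical bundle of $\pi_t\circ q:E\to\R^2$. The fibers of the submersion $(u_1,u_2,t):X\times\R^2\to\R^3$ are $\R^3\times\R^2$ and $L\times\R^2$. Both are diffeomorphic to $\R^5$, so this submersion is a trivial bundle. A trivialization is a smooth family of diffeomorphisms $\psi_t:E\to\R^5\times\R^2$ with second component $\pi_t\circ q$. The differential of $\psi_t^{-1}\circ\psi_0$ restricts to the required isomorphism $\Phi_t:W_0\to W_t$.
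\end{proof}

\begin{remark}
Differentiating $\Phi_t^*b_t=b_0$ gives $\dot b_t=\llbracket b_t,\Delta_t\rrbracket$ for a smooth family of derivations $\Delta_t$, where $\llbracket-,-\rrbracket$ is the Gerstenhaber bracket. Applying $\lin$, which is a cochain map for each $b_t$, we get $\dot b_t=\llbracket b_t,(\Delta_t)_\lin\rrbracket$. So $b_0$ and $b_1$ are gauge-equivalent in the linear deformation complex, and yet they are not isomorphic as VB-algebroids. Hence the compactness hypothesis in \cite[Proposition 1.3.5]{LV} cannot be removed either.
\end{remark}

\appendix

\section{Two lemmas on families of projections}\label{app}

The first lemma is a form of the two families theorem of extremal set theory. The exterior algebra argument is due to Lov\'asz \cite{Lo}, and its tensor product version to Alon \cite{Al}. We include the short proof.

\begin{lemma}\label{lem:pairs}
Let $V_1,\dots,V_k$ be finite dimensional vector spaces. For each $i$ in an index set $\mathcal I$, let $V_l=K_{il}\oplus I_{il}$, with $\dim K_{il}=d_l$. Suppose that for all $i\ne j$ there is an $l$ such that $K_{il}\cap I_{jl}\ne0$. Then $|\mathcal I|\le\prod_l\binom{\dim V_l}{d_l}$.
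\end{lemma}

\begin{proof}
Let $\alpha_{il}$ and $\beta_{il}$ generate the top exterior powers of $K_{il}$ and $I_{il}$. Put $\alpha_i=\bigotimes_l\alpha_{il}$ and $\beta_i=\bigotimes_l\beta_{il}$. Consider the pairing given by the wedge product in each factor. The pairing of $\alpha_i$ and $\beta_j$ is non-zero exactly when $i=j$. So the $\alpha_i$ are linearly independent in $\bigotimes_l\wedge^{d_l}V_l$.
\end{proof}

The second lemma uses two standard facts about complex linear algebraic groups \cite[\S7 and \S11]{Bo}. First, a Lie subalgebra of $\mathfrak{gl}_d(\C)$ spanned by Lie algebras of algebraic subgroups is the Lie algebra of a connected algebraic subgroup. Second, all maximal tori of a connected algebraic group are conjugate.

\begin{lemma}\label{lem:torus}
Let $V=V_1\oplus V_2$ be a real vector space of dimension $d\ge1$, and let $\mathcal P$ be a set of projections of $V$ preserving $V_1$ and $V_2$. Let $G$ be the group generated by the $\exp(tP)$, $t\in\R$, $P\in\mathcal P$, and suppose that $G$ normalizes $\mathcal P$. Suppose that there are more than $2^{d-1}$ elements $P_i\in\mathcal P$ such that, for all $i\ne j$ and all $g\in G$, the map
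\begin{equation}\label{eq:cell}
(1-P_j)g:\ker P_i\to\ker P_j
\end{equation}
is not invertible. Then $\id_{V_1}\oplus\,2\id_{V_2}$ lies in the real span $\mathfrak g$ of $\mathcal P$.
\end{lemma}

\begin{proof}
For $P,P'\in\mathcal P$ we have $\exp(tP)P'\exp(-tP)\in\mathcal P$. Differentiating, we see that $\mathfrak g$ is a Lie algebra. The space $\C P$ is the Lie algebra of the torus $\mathbf T_P=\{1-P+\lambda P:\lambda\in\C^*\}$. So $\mathfrak g_\C$ is the Lie algebra of a connected algebraic group $\mathbf G\subset GL(V_{1,\C})\times GL(V_{2,\C})$, which contains $G$ and all the $\mathbf T_P$. The Lie algebra of the Zariski closure of $G$ contains $\mathcal P$. Hence $G$ is Zariski dense in $\mathbf G$.

Suppose that $P_j=g_0P_ig_0^{-1}$ with $g_0\in\mathbf G$. The elements $g\in\mathbf G$ for which the complexification of (\ref{eq:cell}) is invertible form a Zariski open set containing $g_0$. This set meets $G$, so $i=j$. Thus the $P_i$ are pairwise non-conjugate under $\mathbf G$.

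Let $\mathbf T$ be a maximal torus of $\mathbf G$, with Lie algebra $\mathfrak t$. Each $\mathbf T_{P_i}$ is conjugate into $\mathbf T$. So $\mathfrak t$ contains more than $2^{d-1}$ distinct projections. Diagonalize $\mathbf T$ in a basis adapted to $V_{1,\C}\oplus V_{2,\C}$. Then $\mathfrak t$ is a subspace of $\C^d$ containing more than half of the points of $\{0,1\}^d$. A non-zero linear form vanishes on at most half of these points: if it involves the $l$-th coordinate, it cannot vanish on two points that differ only in that coordinate. Hence $\mathfrak t$ contains all diagonal matrices. In particular, $\id_{V_1}\oplus\,2\id_{V_2}$ lies in $\mathfrak g_\C\cap\operatorname{End}V=\mathfrak g$.
\end{proof}

\end{document}
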